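\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate{label=(\roman*)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\QL}{\mathbf{QL}}
\newcommand{\QF}{\mathbf{QF}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WF}{\mathsf{WF}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Cong}{\mathsf{Cong}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ff}{\mathrm{f}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\tr}{\mathrm{t}}
\renewcommand{\phi}{\varphi}

\begin{document}

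\title{Predicate Logics of Set-Theoretic Necessity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the axiomatisability problem for the predicate versions of Solovay's two set-theoretic provability logics and of the modal logic of forcing, with quantifiers ranging over the natural numbers. The logic of truth in all transitive models is $\Pi^0_2$-complete, the logic of truth in all Grothendieck universes is recursively but not finitely axiomatisable, and the logic of forcing is finitely axiomatisable.
\end{abstract}

\section{Introduction}

A notion of necessity that can be defined inside a theory has a modal logic, consisting of the modal principles all of whose instances the theory proves. The standard example is provability in Peano Arithmetic $\PA$, whose propositional logic Solovay \cite{Solovay} showed to be $\mathbf{GL}$. Set theory supplies further examples. In the same article, Solovay identified the logics of \emph{truth in all transitive models} and of \emph{truth in all universes}, a universe being a set $V_\kappa$ with $\kappa$ inaccessible. Hamkins and L\"owe \cite{HL} later proved that the logic of \emph{truth in all forcing extensions} is $\mathbf{S4.2}$. Each of these logics is given by finitely many axiom schemes.

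For provability, the picture changes completely once quantifiers are admitted. Vardanyan \cite{Vardanyan} proved that the predicate provability logic of $\PA$ is $\Pi^0_2$-complete, so that it has no recursive axiomatisation at all. His argument depends on the fact that the provable formulas form a recursively enumerable set.

Does Vardanyan's theorem hold for the three set-theoretic necessities? None of them is recursively enumerable, and to our knowledge the question has not been answered for any of them. We let the quantifiers range over the natural numbers, as they do in Vardanyan's theorem, and obtain three different answers:
\begin{enumerate}
\item the predicate logic of forcing is quantified $\mathbf{S4}$ with the Barcan formula and the single further scheme $\forall x\Diamond\Box A\to\Box\Diamond\forall xA$ (Theorem~\ref{thm:f}),
\item the predicate logic of universes is recursively enumerable (Theorem~\ref{thm:u}), but is not finitely axiomatisable (Theorem~\ref{thm:nfa}), and
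\item the predicate logic of transitive models is $\Pi^0_2$-complete (Theorem~\ref{thm:t}).
\end{enumerate}
Like their propositional predecessors, most of these results need a soundness assumption, which we state in each case. All of the assumptions hold if there is an inaccessible cardinal above infinitely many others.

The proofs show where the difference comes from. Forcing extensions and universes all contain every constructible real. They can therefore agree on one countable Kripke model, and each of them can work out which world of that model it is to imitate. Among transitive models, on the other hand, a real on which all agree must be definable in the minimal model. A modal formula can detect the length of such a definition.

Section~\ref{sec:logics} contains the facts on Kripke semantics that we need, including a completeness theorem. In Section~\ref{sec:mod} we define the three interpretations and connect them with Kripke models. The main theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:concl} lists some remaining problems.

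\section{Modal Predicate Logics and Their Kripke Semantics}\label{sec:logics}

Our modal language has countably many predicate letters of each arity. It has no function symbols, constants or equality. A \emph{logic} is a set of formulas that contains the axioms of classical predicate logic and the scheme $\Box(A\to B)\to(\Box A\to\Box B)$, and is closed under modus ponens, generalisation, necessitation and substitution. A logic is \emph{finitely axiomatisable} if it is the least logic containing some finite set of formulas. When we call an open formula valid or refuted, we mean its universal closure.

A \emph{Kripke model} $K=(W,R,I)$ consists of a non-empty set $W$ of worlds, a relation $R\subseteq W\times W$, and a set $I_w(P)\subseteq\omega^n$ for every world $w$ and every $n$-ary letter $P$. All worlds have the domain $\omega$. The relation $w\Vdash A$ is defined classically for connectives and quantifiers, and $w\Vdash\Box A$ holds if $u\Vdash A$ whenever $wRu$.

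Any countable set of worlds is contained in a countable submodel whose worlds satisfy the same formulas as before. To obtain it, close the set under choosing a witness for each failure of a formula $\Box A(\bar n)$. We call this the \emph{witness construction}.

\subsection{Models with a Top}

\begin{definition}
The logic $\QF$ is the least logic that contains the following schemes:
\begin{align*}
&\Box A\to A, \tag{T}\\
&\Box A\to\Box\Box A, \tag{4}\\
&\forall x\Box A\to\Box\forall xA, \tag{BF}\\
&\forall x\Diamond\Box A\to\Box\Diamond\forall xA. \tag{Dir}
\end{align*}
A \emph{top} of a Kripke model is a world $z$ such that $wRz$ for all worlds $w$.
\end{definition}

If $x$ is not free in $A$, then (Dir) is the axiom $\Diamond\Box A\to\Box\Diamond A$. So $\QF$ extends $\mathbf{S4.2}$, and in particular it proves $\Diamond\Box A\wedge\Diamond\Box B\to\Diamond\Box(A\wedge B)$.

Add constants $c_n$, $n\in\omega$, to the language. We write $\Gamma\vdash B$ if $\QF$ proves that some finite conjunction of members of $\Gamma$ implies $B$. A set $\Gamma$ of sentences is \emph{$\omega$-complete} if $\Gamma\vdash\forall xB(x)$ whenever $\Gamma\vdash B(c_n)$ for all $n$. The \emph{canonical model} has as its worlds the maximal consistent $\omega$-complete sets. In it, $wRu$ means that $\{B\mid\Box B\in w\}\subseteq u$, and atomic truth is membership. The following is the standard theory of logics containing (BF).

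\begin{fact}[{\cite{Thomason}, \cite[Chapter 14]{HC}}]\label{fact:can}
Every consistent sentence without constants belongs to a world of the canonical model, and every consistent $\omega$-complete set is contained in such a world. The relation $R$ is reflexive and transitive, and $w\Vdash B(n_1,\dots,n_k)$ if and only if $B(c_{n_1},\dots,c_{n_k})\in w$.
\end{fact}

Quantified $\mathbf{S4.2}$ with (BF) is Kripke incomplete \cite{SS}. The scheme (Dir) removes this defect.

\begin{theorem}\label{thm:kripke}
Every sentence $A\notin\QF$ is false at some world of a countable, reflexive and transitive Kripke model with a top.
\end{theorem}
\begin{proof}
Take a world $w_0$ of the canonical model with $\neg A\in w_0$, and put
\[
\Gamma=\{B\mid\Diamond\Box B\in w_0\}.
\]
This set contains the theorems of $\QF$ and is closed under conjunction and provable implication. By (T) it does not contain $\bot$, so it is consistent.

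To see that $\Gamma$ is $\omega$-complete, suppose that $B(c_n)\in\Gamma$ for all $n$. Then $\forall x\Diamond\Box B\in w_0$, and so $\forall x\Diamond\Box\Box B\in w_0$ by (4). The scheme (Dir) yields $\Box\Diamond\forall x\Box B\in w_0$. By (T) and (BF) we get $\Diamond\Box\forall xB\in w_0$, that is, $\forall xB\in\Gamma$.

By Fact~\ref{fact:can} there is a world $z\supseteq\Gamma$. If $w_0Ru$ and $\Box B\in u$, then $\Diamond\Box B\in w_0$ and hence $B\in z$. So $z$ is a top of the submodel on $\{u\mid w_0Ru\}$, in which truth is unchanged because $R$ is transitive. Now apply the witness construction to $\{w_0,z\}$ inside this submodel.
\end{proof}

\subsection{Models on Ordinals}

\begin{definition}
A \emph{model on} an ordinal $\alpha$ is a Kripke model with $W=\alpha+1$ in which $iRj$ means $j<i$. We say that $\alpha$ \emph{refutes} $A$ if $A$ is false at the world $\alpha$ of some model on $\alpha$.
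\end{definition}

\begin{lemma}\label{lem:least}
Suppose that some ordinal refutes $A$, and let $\alpha_A$ be the least one. Then $\alpha_A$ is countable in $\LL$, and $\LL$ contains a model witnessing that $\alpha_A$ refutes $A$.
\end{lemma}
\begin{proof}
By the witness construction, some countable ordinal refutes $A$. This is a $\Sigma^1_2$-statement, so it holds in $\LL$ by Shoenfield's absoluteness theorem. As truth in a Kripke model is absolute, $\alpha_A$ is countable in $\LL$. Fix a real in $\LL$ that codes $\alpha_A$. The statement that $\alpha_A$ refutes $A$ is $\Sigma^1_1$ in this real, and therefore holds in $\LL$.
\end{proof}

For a binary letter $E$ and a unary letter $N$, let $\WF(E)$ be the sentence
\[
\forall y\Diamond N(y)\ \wedge\ \forall x\forall y\,\bigl(xEy\to\Box(N(y)\to\Diamond N(x))\bigr).
\]

\begin{lemma}\label{lem:wf}
Let $\prec$ be a relation on $\omega$. There is a model on $\alpha$ with $I_\alpha(E)={\prec}$ and $\alpha\Vdash\WF(E)$ if and only if there is a map $h:\omega\to\alpha$ such that $x\prec y$ implies $h(x)<h(y)$.
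\end{lemma}
\begin{proof}
Given the model, let $h(y)$ be the least $i<\alpha$ with $i\Vdash N(y)$. Given $h$, let $N(y)$ be true at $i$ just in case $h(y)\leq i$.
\end{proof}

We shall use $E$ to describe transitive sets. Let $x\approx y$ abbreviate $\forall z(zEx\leftrightarrow zEy)$, and let $\Cong$ be $\forall x\forall y\forall z(x\approx y\wedge xEz\to yEz)$. For a set-theoretic formula $\phi$, we obtain $\phi^E$ by replacing $\in$ with $E$ and $=$ with $\approx$.

Suppose that $E$ is interpreted by a well-founded relation on $\omega$ satisfying $\Cong$. Then the \emph{collapse} $\pi(x)=\{\pi(y)\mid yEx\}$ maps $\omega$ onto a transitive set $M$. By induction on rank, $\pi(x)=\pi(y)$ is equivalent to $x\approx y$, and $\pi(x)\in\pi(y)$ is equivalent to $xEy$. Hence $\phi^E(\bar x)$ holds if and only if $M\vDash\phi(\pi(\bar x))$.

\section{Set-Theoretic Necessity and Kripke Models}\label{sec:mod}

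We now define the three interpretations of $\Box$. For two of them we then build set-theoretic copies of Kripke models.

\subsection{Three Interpretations}

\begin{definition}
A \emph{realisation} $\sigma$ assigns to each $n$-ary letter a formula of set theory whose free variables are among $x_1,\dots,x_n$. For $\circ\in\{\ff,\uu,\tr\}$, the translation $A\mapsto A^\sigma_\circ$ follows $\sigma$ on atomic formulas, commutes with the connectives and restricts all quantifiers to $\omega$. Moreover:
\begin{enumerate}
\item $(\Box A)^\sigma_\ff$ says that every set forcing forces $A^\sigma_\ff$, with check names for the free variables,
\item $(\Box A)^\sigma_\uu$ says that $A^\sigma_\uu$ holds in $V_\kappa$ for every inaccessible $\kappa$, and
\item $(\Box A)^\sigma_\tr$ says that $A^\sigma_\tr$ holds in every transitive set that is a model of $\ZFC$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:sound}
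If the sentence $A$ belongs to $\QF$, then $\ZFC\vdash A^\sigma_\ff$ for every $\sigma$.
\end{proposition}
\begin{proof}
We argue by induction on derivations, with free variables ranging over $\omega$. The schemes and rules of $\mathbf{S4}$ are sound by the basic properties of forcing and two-step iterations. The scheme (BF) holds because forcing adds no natural numbers.

For (Dir), suppose that $\Diamond\Box\phi(n)$ holds for every $n\in\omega$. Choose forcing notions $\mathbb P_n$ that force $\Box\phi(n)$, and let $\mathbb P$ be their finite support product. Let $V[H]$ be any forcing extension and let $G$ be $\mathbb P$-generic over $V[H]$. For each $n$, the model $V[H][G]$ is a forcing extension of $V[G_n]$, where $G_n$ is the $n$-th coordinate of $G$. So $V[H][G]$ satisfies $\forall n\in\omega\ \phi(n)$.
\end{proof}

\subsection{Imitating a Model by Forcing Extensions}

The next construction combines two known devices. Hamkins and L\"owe \cite{HL} label forcing extensions with the worlds of a finite frame by means of \emph{buttons}, such as the statements that a given cardinal of $\LL$ has been collapsed. Families of such statements indexed by all ordinals appear in \cite{HLL}. Iemhoff and Passmann \cite{IP} treat first-order Kripke models by their \emph{mimic models}, in which the generic extensions of $\LL$ recover the whole Kripke model from $\LL$ and use buttons only to locate themselves in it. They work with a chosen family of extensions, whereas we must assign a world to \emph{every} forcing extension. This is what the top is for.

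\begin{construction}\label{con:f}
Fix a sentence $A$. Suppose that $\LL$ contains a reflexive and transitive Kripke model $K=(W,R,I)$, a world $w_0\nVdash A$, a top $z$ and a surjection $g:\omega\to W$. Take the $<_\LL$-least such tuple. If $\alpha=\lambda+k$, where $\lambda$ is zero or a limit ordinal and $k\in\omega$, put $\ell(\alpha)=g(k)$. Every world is then $\ell(\alpha)$ for arbitrarily large $\alpha$.

For a set $S$ of ordinals, define $F(S)\in W$ by recursion on the order type of $S$:
\[
F(S)=\begin{cases}
w_0&\text{if }S=\emptyset,\\
\ell(\alpha)&\text{if $S$ has a maximum $\alpha$ and }F(S\setminus\{\alpha\})\,R\,\ell(\alpha),\\
z&\text{otherwise.}
\end{cases}
\]
This definition is absolute between the forcing extensions of $\LL$. In such an extension, the \emph{current world} is $F(S^*)$, where
\[
S^*=\{\alpha\mid\aleph^\LL_{\alpha+2}\text{ is not a cardinal}\}.
\]
Let $\sigma_A$ assign to $P$ the formula saying that the tuple exists, that $S^*$ is a set, and that $\bar x\in I_{F(S^*)}(P)$.
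\end{construction}

\begin{lemma}\label{lem:forth}
If $S\subseteq S'$, then $F(S)\,R\,F(S')$.
\end{lemma}
\begin{proof}
We use induction on the order type of $S'$. There is nothing to show if $F(S')$ is given by the first or the third clause. Otherwise let $\alpha=\max S'$. The induction hypothesis gives
\[
F(S\setminus\{\alpha\})\ R\ F(S'\setminus\{\alpha\})\ R\ \ell(\alpha)=F(S').
\]
If $\alpha\notin S$, we are done by transitivity. If $\alpha\in S$, then the second clause applies to $S$ as well, and $F(S)=F(S')$.
\end{proof}

\begin{lemma}\label{lem:back}
Let $\LL[G]$ be a forcing extension of $\LL$ with current world $w$, and let $wRu$. Then some forcing extension of $\LL[G]$ has current world $u$.
\end{lemma}
\begin{proof}
Let $G$ be generic for $\mathbb P\in\LL$. Choose $\alpha$ above all members of $S^*$ such that $\ell(\alpha)=u$ and $\aleph^\LL_\alpha>|\mathbb P|^\LL$. From $\aleph^\LL_\alpha$ onwards, $\LL[G]$ has the same cardinals as $\LL$ and satisfies the generalised continuum hypothesis. So in $\LL[G]$ the L\'evy collapse $\mathrm{Col}(\aleph^\LL_{\alpha+1},\aleph^\LL_{\alpha+2})$ is ${<}\aleph^\LL_{\alpha+1}$-closed and has size $\aleph^\LL_{\alpha+2}$. It therefore collapses $\aleph^\LL_{\alpha+2}$ and no other cardinal. The new current world is $F(S^*\cup\{\alpha\})=\ell(\alpha)=u$.
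\end{proof}

\begin{lemma}\label{lem:mimicf}
For each formula $B$, $\ZFC$ proves the following. If $V$ is a forcing extension of $\LL$ and the tuple of Construction~\ref{con:f} exists, then for all $\bar n\in\omega$,
\[
B^{\sigma_A}_\ff(\bar n)\quad\text{if and only if}\quad F(S^*)\Vdash B(\bar n).
\]
\end{lemma}
\begin{proof}
We use induction on $B$. The atomic case is the definition of $\sigma_A$. Connectives and quantifiers are immediate, as both sides have the domain $\omega$. For $\Box$, note that the hypotheses persist to forcing extensions and that $S^*$ can only grow. By Lemmas~\ref{lem:forth} and~\ref{lem:back}, the current worlds of the forcing extensions of $V$ are exactly the $R$-successors of $F(S^*)$. Now apply the induction hypothesis in these extensions.
\end{proof}

\subsection{Imitating a Model by Universes}

Let $\kappa_i$ be the $i$-th inaccessible cardinal. A universe can locate itself without buttons, by counting the inaccessibles that it contains.

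\begin{construction}\label{con:u}
Fix a sentence $A$. If some ordinal refutes $A$, let $K_A$ be the $<_\LL$-least model witnessing that $\alpha_A$ refutes $A$. It exists by Lemma~\ref{lem:least}. Let $\tau_A$ assign to $P$ the formula saying that $K_A$ exists, that the inaccessibles have order type $i$ for some $i\leq\alpha_A$, and that $i\Vdash P(\bar x)$ in $K_A$.
\end{construction}

\begin{lemma}\label{lem:mimicu}
For each formula $B$, $\ZFC$ proves the following. If $K_A$ exists and the inaccessibles have order type $i\leq\alpha_A$, then for all $\bar n\in\omega$,
\[
B^{\tau_A}_\uu(\bar n)\quad\text{if and only if}\quad i\Vdash B(\bar n)\text{ in }K_A.
\]
\end{lemma}
\begin{proof}
We use induction on $B$, and again only $\Box$ needs an argument. The universes are the sets $V_{\kappa_j}$ for $j<i$. Each of them contains all models on countable ordinals and computes $<_\LL$ correctly, so it defines the same $\alpha_A$ and $K_A$. Its inaccessibles have order type $j$. By the induction hypothesis, $V_{\kappa_j}\vDash B^{\tau_A}_\uu(\bar n)$ if and only if $j\Vdash B(\bar n)$.
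\end{proof}

\section{The Logical Structure of Set-Theoretic Necessity}\label{sec:main}

We first define the logics and recall what is known about their relatives. We then treat them one at a time.

\subsection{Predicate Logics and Vardanyan's Theorem}

\begin{definition}
For $\circ\in\{\ff,\uu,\tr\}$, the set $\QL_\circ$ consists of the sentences $A$ such that $\ZFC\vdash A^\sigma_\circ$ for all realisations $\sigma$. An open formula belongs to $\QL_\circ$ if its universal closure does.
\end{definition}

By its definition, each of these sets is $\Pi^0_2$. Their propositional fragments are known from the work of Solovay \cite{Solovay}, for which see also \cite[Chapter 13]{Boolos}, and of Hamkins and L\"owe \cite{HL}.

For provability in $\PA$, Montagna \cite{Montagna} showed that quantified $\mathbf{GL}$ is arithmetically incomplete. Artemov \cite{Artemov} proved that the sentences that are true under all realisations do not form an arithmetical set, and Boolos and McGee \cite{BM} determined the degree of this set. For the provable instances we have the following.

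\begin{theorem}[Vardanyan \cite{Vardanyan}]
The set of modal predicate sentences all of whose arithmetical realisations are provable in $\PA$ is $\Pi^0_2$-complete.
\end{theorem}

Visser and de Jonge \cite{VdJ} extended this theorem to a wide range of theories. Positive results have been obtained by restricting the language, for instance by de Almeida Borges and Joosten \cite{BJ} for strictly positive formulas. We keep the full language.

Recall that a theory is \emph{$\Sigma^0_1$-sound} if all arithmetical $\Sigma_1$-sentences that it proves are true.

\subsection{The Predicate Logic of Forcing}

\begin{theorem}\label{thm:f}
If $\ZFC$ is $\Sigma^0_1$-sound, then $\QL_\ff=\QF$.
\end{theorem}
\begin{proof}
The inclusion $\QF\subseteq\QL_\ff$ is Proposition~\ref{prop:sound}. For the converse, let $A\in\QL_\ff$ be a sentence, and argue in $\ZFC+V=\LL$. If $A\notin\QF$, then the tuple of Construction~\ref{con:f} exists by Theorem~\ref{thm:kripke}. As $S^*$ is empty, the current world is $w_0$, and $A^{\sigma_A}_\ff$ fails by Lemma~\ref{lem:mimicf}. But $\ZFC$ proves $A^{\sigma_A}_\ff$.

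Thus $\ZFC+V=\LL$ proves the $\Sigma^0_1$-sentence ``$A\in\QF$''. Since arithmetical sentences are absolute to $\LL$, so does $\ZFC$. By $\Sigma^0_1$-soundness, $A\in\QF$.
\end{proof}

In what follows, $\mathsf{Ar}$ is the conjunction of the finitely many axioms for the non-negative parts of discretely ordered rings. It is written in a relational language, with a letter $\prec$ for the order and a letter for equality, and it includes the equality axioms. We regard arithmetical sentences as sentences of this language.

\begin{remark}
The hypothesis of Theorem~\ref{thm:f} is necessary. Suppose that $\ZFC$ proves a false $\Sigma^0_1$-sentence $\phi$. Then it proves that $\phi$ holds in every model of $\mathsf{Ar}$, so $\mathsf{Ar}\to\phi$ belongs to $\QL_\ff$. This sentence fails in a Kripke model with a single reflexive world, so it does not belong to $\QF$.
\end{remark}

\subsection{The Predicate Logic of Universes}

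Let $\Val(A)$ be the following statement of set theory: if the inaccessibles have order type at least $\alpha$, then $\alpha$ does not refute $A$.

\begin{theorem}\label{thm:u}
The following are equivalent for every sentence $A$:
\begin{enumerate}
\item $A\in\QL_\uu$,
\item $\ZFC\vdash A^{\tau_A}_\uu$, and
\item $\ZFC\vdash\Val(A)$.
\end{enumerate}
In particular, $\QL_\uu$ is recursively enumerable.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii).

Assume (ii). Then $\ZFC$ proves that $A^{\tau_A}_\uu$ holds in $V$ and in every universe. Argue in $\ZFC$ and suppose that $\Val(A)$ fails, so that the inaccessibles have order type at least $\alpha_A$. Either in $V$ or in $V_{\kappa_{\alpha_A}}$ their order type is exactly $\alpha_A$. By Lemma~\ref{lem:mimicu}, $A^{\tau_A}_\uu$ fails there, a contradiction. This proves (iii).

Assume (iii) and fix $\sigma$. We argue in $\ZFC$. By replacement there is an ordinal $\delta$ with the following property: whenever $\Box B$ is a subformula of $A$ and $B^\sigma_\uu(\bar n)$ fails in some universe, it fails in some universe $V_\kappa$ with $\kappa<\delta$. Let $\alpha$ be the order type of the inaccessibles below $\delta$. Define a model on $\alpha$ by interpreting each letter $P$ of $A$ as the extension of $\sigma(P)$ on $\omega$. This extension is computed in $V_{\kappa_i}$ at a world $i<\alpha$, and in $V$ at the world $\alpha$.

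By induction on the subformulas $B$ of $A$, a world satisfies $B(\bar n)$ if and only if $B^\sigma_\uu(\bar n)$ holds in the corresponding model of set theory. The choice of $\delta$ takes care of the case of $\Box$ at the world $\alpha$. By $\Val(A)$ we have $\alpha\Vdash A$, and so $A^\sigma_\uu$ holds.
\end{proof}

So Vardanyan's theorem fails for universes. However, in contrast with Solovay's propositional result, finitely many schemes do not suffice. For an arithmetical sentence $\phi$, let $B_\phi$ be the sentence $\WF(\prec)\wedge\mathsf{Ar}\to\phi$.

\begin{lemma}\label{lem:arith}
An ordinal $\alpha$ refutes $B_\phi$ if and only if $\alpha\geq\omega$ and $\phi$ is false.
\end{lemma}
\begin{proof}
Suppose that $\alpha$ refutes $B_\phi$. By Lemma~\ref{lem:wf}, the order of the model of $\mathsf{Ar}$ at the world $\alpha$ admits an increasing map into $\alpha$. Hence $\alpha$ is infinite, and the model is well-ordered once we factor by its equality relation. Since every non-zero element has a predecessor, it is the standard model. So $\phi$ is false. For the converse, place the standard model at the world $\alpha$ and apply Lemma~\ref{lem:wf} to the identity map.
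\end{proof}

\begin{theorem}\label{thm:nfa}
Suppose that $\ZFC$ is consistent with the statement $\iota$ that there are infinitely many inaccessibles. Then $\QL_\uu$ is not finitely axiomatisable.
\end{theorem}
\begin{proof}
Suppose that $A_1,\dots,A_k$ axiomatise $\QL_\uu$. By Theorem~\ref{thm:u}, $\ZFC$ proves $\Val(A_j)$ for each $j$. It also proves Lemma~\ref{lem:arith}, as a single statement about all $\phi$, and it proves that the formulas $A$ with $\Val(A)$ form a logic. Let $T$ be a finite fragment of $\ZFC$ that proves these statements, the axioms of $\PA$ for $\omega$, and the Tarski clauses for arithmetical truth. Then $T\vdash\Val(A)$ for every $A\in\QL_\uu$.

Let $\phi$ be $\mathrm{Con}(T+\iota)$. The reflection theorem gives $\ZFC+\iota\vdash\phi$. So $\ZFC\vdash\Val(B_\phi)$ by Lemma~\ref{lem:arith}, and $B_\phi\in\QL_\uu$ by Theorem~\ref{thm:u}. Hence $T\vdash\Val(B_\phi)$, which means that $T+\iota\vdash\phi$. This contradicts G\"odel's second incompleteness theorem.
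\end{proof}

The same tools give an analogue of Artemov's theorem, with the exact complexity.

\begin{corollary}
Suppose that there are uncountably many inaccessibles. Then the set of sentences $A$ such that $A^\sigma_\uu$ holds in all universes, for all $\sigma$, is $\Pi^1_2$-complete.
\end{corollary}
\begin{proof}
If $A^\sigma_\uu$ fails in some universe, then some ordinal refutes $A$, by the last part of the proof of Theorem~\ref{thm:u}. If some ordinal refutes $A$, then $\kappa_{\alpha_A}$ exists, and $A^{\tau_A}_\uu$ fails in $V_{\kappa_{\alpha_A}}$ by Lemma~\ref{lem:mimicu}. So our set consists of the sentences that no countable ordinal refutes, and it is $\Pi^1_2$.

Let $\Theta_0$ be a finite conjunction of axioms of $\ZFC$ whose transitive models are correct about $\Pi^1_1$-statements. By reflection, a $\Sigma^1_2$-sentence $\psi$ is true if and only if $\Theta_0\wedge\psi$ has a countable transitive model. By Lemma~\ref{lem:wf} and the remarks following it, this is the case if and only if some ordinal refutes $\neg(\WF(E)\wedge\Cong\wedge(\Theta_0\wedge\psi)^E)$.
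\end{proof}

\subsection{The Predicate Logic of Transitive Models}

We follow the outline of Vardanyan's reduction, as presented in \cite[Chapter 17]{Boolos}. A modal formula attaches an index to a realisation and asserts that a given machine halts on all inputs up to that index. In the arithmetical case, the index is that of a recursively enumerable set, and Tennenbaum's theorem ensures that it is computed correctly. Our index is the code of a definition over the minimal model, and its correctness rests on the next lemma.

\begin{lemma}\label{lem:wft}
For every $\sigma$, $\ZFC$ proves that $\WF(E)^\sigma_\tr$ implies that $\sigma(E)$ is well-founded on $\omega$.
\end{lemma}
\begin{proof}
Let $h(y)$ be the least rank of a transitive model of $\ZFC$ that satisfies $\sigma(N)(y)$. Suppose that $\sigma(E)(x,y)$ holds. Then every such model has an element that is a transitive model of $\ZFC$ satisfying $\sigma(N)(x)$, since this property is absolute. So $h(x)<h(y)$.
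\end{proof}

Let $\gamma_0<\gamma_1<\dots$ enumerate the ordinals $\gamma$ with $\LL_\gamma\vDash\ZFC$, so that $\LL_{\gamma_0}$ is the minimal model. Fix a G\"odel numbering $\langle\phi_n\mid n\in\omega\rangle$ of the set-theoretic formulas in one free variable. For a Turing machine $e$, let $\chi_e(a)$ be the formula
\[
\exists n\in\omega\ \bigl(a=\{k\in\omega\mid\LL_{\gamma_0}\vDash\phi_n(k)\}\ \wedge\ e\text{ halts on all inputs }\leq n\bigr).
\]
Let $\Theta$ be the conjunction of ``$\gamma_0$ exists'' with finitely many axioms of $\ZFC$. We include pairing and infinity, and enough further axioms that the constructible hierarchy, satisfaction relations and computations are absolute for transitive models of $\Theta$. Every $\chi_e$ is then absolute for these models.

\begin{construction}
We use the letters $E$ and $N$, unary letters $Z$ and $X$, and a binary letter $S$. Let $H$ be the conjunction of the following sentences:
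\begin{enumerate}
\item $\WF(E)\wedge\Cong\wedge\Theta^E$,
\item $\forall x\,(Z(x)\leftrightarrow(x=\emptyset)^E)$,
\item $\forall x\forall y\,(S(x,y)\leftrightarrow(x\in\omega\wedge y=x\cup\{x\})^E)$, and
\item $\forall\bar x\,\bigl((P(\bar x)\to\Box P(\bar x))\wedge(\neg P(\bar x)\to\Box\neg P(\bar x))\bigr)$ for $P\in\{Z,S,X\}$.
\end{enumerate}
Let $D(a)$ be the formula $\forall x\,\bigl(xEa\leftrightarrow(x\in\omega)^E\wedge\exists y\,(y\approx x\wedge X(y))\bigr)$, and put
\[
A_e\ :=\ H\to\forall a\,(D(a)\to\chi_e^E(a)).
\]
\end{construction}

\begin{lemma}\label{lem:total}
If $e$ halts on all inputs, then $A_e\in\QL_\tr$.
\end{lemma}
\begin{proof}
Fix $\sigma$. Let $\phi_n(k)$ be the formula saying that there are $x_0,\dots,x_k\in\omega$ such that $\sigma(Z)(x_0)$, $\sigma(S)(x_i,x_{i+1})$ for all $i<k$, and $\sigma(X)(x_k)$. The number $n$ is determined by $\sigma$ in the metatheory. By $\Sigma^0_1$-completeness, $\ZFC$ proves that $e$ halts on all inputs $\leq n$.

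Now argue in $\ZFC$ and assume $H^\sigma_\tr$. By (i) and Lemma~\ref{lem:wft}, the collapse $\pi$ of $\sigma(E)$ maps $\omega$ onto a transitive model $M$ of $\Theta$. In particular, $\gamma_0$ exists. Put
\[
r=\{k\in\omega\mid\text{there is $x$ with $\pi(x)=k$ and }\sigma(X)(x)\}.
\]
By (ii) and (iii), $r$ is the set of those $k$ for which $\phi_n(k)$ holds. By (iv), each of $\sigma(Z)$, $\sigma(S)$ and $\sigma(X)$ has the same extension on $\omega$ in $\LL_{\gamma_0}$ as in $V$. Hence $r=\{k\in\omega\mid\LL_{\gamma_0}\vDash\phi_n(k)\}$, and $n$ witnesses $\chi_e(r)$.

If $a$ satisfies the translation of $D$, then $\pi(a)=r$. By absoluteness $M\vDash\chi_e(\pi(a))$, so $a$ satisfies the translation of $\chi_e^E$.
\end{proof}

Let $\ZFC^+$ be $\ZFC$ together with the statement that there is an inaccessible cardinal.

\begin{lemma}\label{lem:nontotal}
Suppose that $\ZFC^+$ is $\Sigma^0_1$-sound. If $e$ diverges on some input, then $A_e\notin\QL_\tr$.
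\end{lemma}
\begin{proof}
Let $\pi$ be the $<_\LL$-least bijection from $\omega$ onto a transitive model of $\Theta$ such that $\pi(2j)=j$ for all $j\in\omega$. By the reflection and L\"owenheim--Skolem theorems, applied in $\LL$, the theory $\ZFC$ proves that $\pi$ exists if $\gamma_0$ does. Consequently, every transitive model of $\ZFC$ that contains $\gamma_0$ contains $\pi$ and identifies it correctly. For $k\in\omega$, define a realisation $\sigma_k$ as follows:
\begin{align*}
xEy&\ \mapsto\ \text{$\pi$ exists and }\pi(x)\in\pi(y),\\
N(x)&\ \mapsto\ \text{$\pi$ exists and $\gamma_\xi$ exists for all }\xi<1+\rank\pi(x),\\
Z(x)&\ \mapsto\ x=0,\\
S(x,y)&\ \mapsto\ \text{$x$ is even and }y=x+2,\\
X(x)&\ \mapsto\ x=2k.
\end{align*}

We show in $\ZFC^+$ that $H^{\sigma_k}_\tr$ holds. Only $\WF(E)$ needs an argument. Because there is an inaccessible, $\gamma_\xi$ exists for every countable $\xi$. For $y\in\omega$, put $\xi(y)=1+\rank\pi(y)$ and $M_y=\LL_{\gamma_{\xi(y)}}$. The model $M_y$ contains $\gamma_\xi$ for all $\xi<\xi(y)$, including $\gamma_0$. So it satisfies $\sigma_k(N)(y)$, which gives the first conjunct.

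For the second conjunct, let $\pi(x)\in\pi(y)$ and let $M$ be a transitive model of $\ZFC$ satisfying $\sigma_k(N)(y)$. As $\xi(x)<\xi(y)$, we have $\gamma_{\xi(x)}\in M$ and so $M_x\in M$. Thus $M$ satisfies the translation of $\Diamond N(x)$.

Now suppose that $e$ diverges on $m$. By $\Sigma^0_1$-soundness, the theory $\ZFC^+$ together with ``$e$ diverges on $m$'' is consistent. We argue in this theory. The formulas $\phi_n$ with $n<m$ define at most $m$ subsets of $\omega$ in $\LL_{\gamma_0}$. So there is $k\leq m$ such that $\{k\}$ is not among them, and then $\chi_e(\{k\})$ is false. Take $a$ with $\pi(a)=\{k\}$. Under $\sigma_k$, it satisfies $D$ but not $\chi_e^E$.

We have found a consistent extension of $\ZFC$ that refutes the conjunction of the sentences $(A_e)^{\sigma_k}_\tr$ for $k\leq m$. Hence one of them is unprovable in $\ZFC$.
\end{proof}

\begin{theorem}\label{thm:t}
If $\ZFC^+$ is $\Sigma^0_1$-sound, then $\QL_\tr$ is $\Pi^0_2$-complete. In particular, it is not recursively axiomatisable.
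\end{theorem}
\begin{proof}
The set $\QL_\tr$ is $\Pi^0_2$. By Lemmas~\ref{lem:total} and~\ref{lem:nontotal}, the computable map $e\mapsto A_e$ reduces the $\Pi^0_2$-complete set of total machines to it.
\end{proof}

\section{Conclusions and Open Questions}\label{sec:concl}

The propositional logics of forcing, universes and transitive models are all finitely axiomatisable. Their predicate logics separate them: one is finitely axiomatisable, one is only recursively axiomatisable, and one is as complex as its definition allows.

The enumeration of $\QL_\uu$ in Theorem~\ref{thm:u} refers to proofs in $\ZFC$. By Lemma~\ref{lem:arith}, any axiomatisation has to encode all arithmetical consequences of the existence of infinitely many inaccessibles.

\begin{question}
Can $\QL_\uu$ be described as the extension of a finitely axiomatisable logic by a natural sequence of reflection principles?
\end{question}

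Vardanyan's theorem already holds for a single unary predicate letter, whereas our reduction uses binary letters.

\begin{question}
Is the monadic fragment of $\QL_\tr$ also $\Pi^0_2$-complete?
\end{question}

Finally, the proof of (Dir) takes a product indexed by the domain, so it requires the domain to be a set.

\begin{question}
What is the predicate logic of forcing when the quantifiers range over the ordinals?
\end{question}

\end{document}
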